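\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\rd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
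\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Optimal spectral enclosures for $J$-self-adjoint\\ block operator matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a $2\times2$ block operator matrix with self-adjoint diagonal entries $A$, $D$ and off-diagonal entries $B$, $-B^*$. We determine the smallest enclosure for $\sigma(S)$ that can be obtained from $\sigma(A)$, $\sigma(D)$ and bounds on weighted norms $\|f(A)Bg(D)\|$. For one norm it is given by an explicit family of inequalities with a complex parameter, of which the known Gershgorin-type enclosure is a limiting case. For an arbitrary collection of norms we characterize both the enclosure and the best resolvent bound by inequalities between scalar functions. The method also yields exact enclosures for $J$-frame operators.
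\end{abstract}

\section{Introduction}

Let $A$ and $D$ be self-adjoint operators in Hilbert spaces $\cH_+$ and $\cH_-$. This paper is concerned with the spectrum of the block operator matrix
\begin{equation}\label{S}
 S=\begin{bmatrix}A&B\\-B^*&D\end{bmatrix}
\end{equation}
in $\cH=\cH_+\oplus\cH_-$, where $B$ is bounded or, more generally, relatively bounded as in \eqref{rel} below. With $J=\diag(I,-I)$, the operator $S$ is self-adjoint in the Krein space with inner product $(J\,\cdot,\cdot)$. Matrices of this form arise from indefinite Sturm--Liouville problems \cite{BPT13,P23}, $\mathcal{PT}$-symmetric Hamiltonians \cite{AMT10} and frames in Krein spaces \cite{GLLMMT}. In each case one wants to know where non-real spectrum can occur.

Enclosures based on numerical ranges can be found in \cite{LLMT05,LS17,T08}, and separated spectra of $A$ and $D$ are treated in \cite{AMS09,AMT10,CT16}. By \cite[Theorem 3.5]{BPT13}, the non-real spectrum lies within distance $\|B\|$ of both $\sigma(A)$ and $\sigma(D)$. Giribet, Langer, Mart\'{\i}nez Per\'{\i}a, Philipp and Trunk \cite[Theorem 4.3]{GLMPT} improved this to
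\begin{equation}\label{old}
 \sigma(S)\setminus\R\subseteq\{\la\in\C\setminus\R: k(\la)\ge1\},\qquad
 k(\la):=\min\bigl\{\|(A-\la)^{-1}B\|,\|(D-\la)^{-1}B^*\|\bigr\},
\end{equation}
together with the estimate
\begin{equation}\label{oldres}
 \|(S-\la)^{-1}\|\le\frac{1+k(\la)+k(\la)^2}{|\Im\la|\,(1-k(\la)^2)}\qquad\text{if }k(\la)<1.
\end{equation}
They deduced that, for suitable positive functions $f$, the non-real spectrum is covered by the Gershgorin-type discs with centres $t\in\sigma(A)$ and radii $\|f(A)B\|/f(t)$, and likewise for $D$ and $B^*$. Philipp \cite[Theorem 4.1]{P23} extended \eqref{old} and \eqref{oldres} to relatively bounded $B$. To our knowledge these are the strongest results of this type; see also the recent account \cite{BPT26}.

We ask for the \emph{best} enclosure that follows from $\sigma(A)$, $\sigma(D)$ and weighted norms $\|f(A)Bg(D)\|$. The answer is known when the data are $\|B\|$ and the numerical ranges of bounded $A$ and $D$; see \cite[Theorem 3.3]{GLMPT}. Our starting point is an enclosure which, unlike the two norms in \eqref{old}, involves $A$ and $D$ simultaneously. For $w,z\in\C$ put
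\begin{equation}\label{gamma}
 \gamma_w(z):=\Re(wz)+\sqrt{(\Re(wz))^2+|z|^2}.
\end{equation}
We show in Theorem \ref{t:family} that each $\la\in\sigma(S)$ outside $\sigma(A)\cup\sigma(D)$, real or not, satisfies
\begin{equation}\label{new}
 \bigl\|\gamma_w(A-\la)^{-1/2}\,B\,\gamma_w(D-\ol\la)^{-1/2}\bigr\|\ge1\qquad\text{for all }w\in\C.
\end{equation}
The enclosure \eqref{old} follows from this by letting $w\to\pm i\infty$. In \eqref{oldres} the term $k(\la)^2$ can be removed from the numerator, and the resulting bound is sharp.

The family \eqref{new} is optimal in the following sense: when the spectra of $A$ and $D$ and one norm $\|f(A)Bg(D)\|$ are prescribed, it yields exactly the set of all possible spectral points (Theorem \ref{t:one}). For $f=g=1$ this set has a closed form. Given $\sigma(A)$, $\sigma(D)$ and the bound $\|B\|\le b$, a non-real number $\la$ can belong to $\sigma(S)$ if and only if there are $p,q\in\R$ with
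\begin{equation}\label{closed}
 p+q=2\Re\la,\qquad |\la-p|^2+\max\bigl\{V_{\sigma(A)}(p),V_{\sigma(D)}(q)\bigr\}\le b^2 .
\end{equation}
Here $V_\Sigma(p)$ is the product of the distances from $p$ to the nearest points of $\Sigma$ on its left and on its right, and is infinite if one of them does not exist.

When several norms are prescribed at once, \eqref{new} need not be optimal (Example \ref{ex:fail}). This general problem is solved in Theorem \ref{t:many}. For an arbitrary collection of weighted norms, with $A$, $B$ and $D$ possibly unbounded, it characterizes the optimal enclosure and the optimal resolvent bound at every point of $\C$. The characterization is a convex feasibility problem for scalar functions rather than a closed formula. Section \ref{s:frames} contains an application to $J$-frame operators.

Several ideas in the proofs come from elsewhere. Enclosing spectra by means of numerical ranges of $M(S-\la)$, for a multiplier $M$, was studied systematically by B\"ogli and Marletta \cite{BM20}. For matrices, structured perturbation problems have been reduced to minimal-norm mapping problems or to optimization over scalar parameters in, e.g., \cite{FTD91,K11,MMS}. The separation argument in Section \ref{s:many} follows a pattern due to Agler \cite{A90}. Finally, the Neumann series enclosures of \cite{DMS15} involve products such as $B^*(A-\la)^{-1}B(D-\la)^{-1}$. They use different data, and we do not claim that our enclosures are contained in them.

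\section{Preliminaries}

Inner products are linear in the first argument, and $\cB_r(a)$ is the closed disc with centre $a$ and radius $r$. Throughout, $\dom B=\dom D$, $\dom A\subseteq\dom B^*$, and there are constants $c_0>0$ and $0\le c_1<1$ such that
\begin{equation}\label{rel}
 \|By\|^2\le c_0\|y\|^2+c_1\|Dy\|^2,\qquad \|B^*x\|^2\le c_0\|x\|^2+c_1\|Ax\|^2
\end{equation}
for $x\in\dom A$ and $y\in\dom D$. This is the setting of \cite{P23}; bounded $B$ corresponds to $c_1=0$. By the Kato--Rellich theorem $JS$ is self-adjoint on $\dom A\oplus\dom D$. Hence $S$ is closed and $S^*=JSJ$, and the graph norms of $S$, $S^*$ and $\diag(A,D)$ are equivalent.

For bounded Borel functions $f$ and $g$, we write $\|f(A)Bg(D)\|$ for the norm of this operator on its natural domain. By \eqref{rel} and truncation with spectral projections of $D$, the norm is unchanged on restriction to a core of $D$.

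All our enclosures are derived from the following multiplier lemma.

\begin{lem}\label{l:mult}
Let $\la\in\C$ and $\eps>0$, let $m$ and $n$ be bounded Borel functions on $\sigma(A)$ and $\sigma(D)$, and put $M=\diag(m(A),n(D))$. Assume that, for all $v=(x,y)\in\dom S$,
\begin{multline}\label{mult}
 \bigl|\bigl((m(A)B-B\ol n(D))y,x\bigr)\bigr|+\frac\eps2\bigl(\|v\|^2+\|Mv\|^2\bigr)\\
 \le\Re\bigl(m(A)(A-\la)x,x\bigr)+\Re\bigl(n(D)(D-\la)y,y\bigr).
\end{multline}
Then $\la\in\rho(S)$ and $\|(S-\la)^{-1}\|\le1/\eps$.
\end{lem}

\begin{proof}
For $\tau\in[0,1]$ let $S_\tau$ be the matrix \eqref{S} with $\tau B$ in place of $B$. Since $\Re(n(D)B^*x,y)=\Re(B\ol n(D)y,x)$, the number $\Re(M(S_\tau-\la)v,v)$ equals the right-hand side of \eqref{mult} plus $\tau\Re((m(A)B-B\ol n(D))y,x)$. As $M$ is normal, we obtain
\[
 \|(S_\tau-\la)v\|\,\|Mv\|\ge\frac\eps2\bigl(\|v\|^2+\|Mv\|^2\bigr)\ge\eps\|v\|\,\|Mv\|.
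\]
The first inequality shows that $Mv\ne0$ if $v\ne0$. Hence $\|(S_\tau-\la)v\|\ge\eps\|v\|$. The operators $S_\tau-\la$ are therefore injective with closed range, and they depend continuously on $\tau$ as bounded operators from $\dom S$, with the graph norm, to $\cH$. So their index is constant \cite[Theorem IV.5.17]{Kato}. It vanishes for $\tau=0$ because $S_0$ is self-adjoint.
\end{proof}

For the construction of extremal matrices we need a special case of the completion theorem of Parrott and of Davis, Kahan and Weinberger \cite{Par78,DKW82}. We include the short proof.

\begin{lem}\label{l:parrott}
Let $\xi,\xi'\in\cH_+$ and $\eta,\eta'\in\cH_-$ with $\xi\ne0$, $\eta\ne0$ and
\[
 (\xi',\xi)=(\eta,\eta'),\qquad\|\xi'\|\le b\|\eta\|,\qquad\|\eta'\|\le b\|\xi\|.
\]
Then there is an operator $C:\cH_-\to\cH_+$ with $\|C\|\le b$, $C\eta=\xi'$ and $C^*\xi=\eta'$.
\end{lem}

\begin{proof}
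Dividing $\xi,\eta'$ by $\|\xi\|$ and $\eta,\xi'$ by $\|\eta\|$, we may assume that $\|\xi\|=\|\eta\|=1$. Put $c=(\xi',\xi)$ and $r=(b^2-|c|^2)^{1/2}$. Then $\xi'=c\xi+r\xi''$ and $\eta'=\ol c\eta+r\eta''$ with vectors $\xi''\perp\xi$ and $\eta''\perp\eta$ of norm at most one. The maps $U_+z=z_1\xi+z_2\xi''$ and $U_-z=z_1\eta+z_2\eta''$ on $\C^2$ are contractions, and
$C=U_+\left[\begin{smallmatrix}c&r\\r&-\ol c\end{smallmatrix}\right]U_-^*$ has the required properties.
\end{proof}

Let $\Sigma\subseteq\R$ be closed. For $p\in\conv\Sigma$ let $p_-\le p\le p_+$ be the nearest points of $\Sigma$ on either side of $p$, and set $V_\Sigma(p):=(p-p_-)(p_+-p)$. For all other $p\in\R$ set $V_\Sigma(p):=\infty$. Integrating the inequality $(t-p_-)(t-p_+)\ge0$, which holds on $\Sigma$, we see that the variance of a probability measure $\alpha$ on $\Sigma$ with mean $p$ satisfies
\begin{equation}\label{var}
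 \Var\alpha\ge V_\Sigma(p),\quad\text{with equality if $\alpha$ is supported on }\{p_-,p_+\}.
\end{equation}

We shall also use the Heinz--Kato inequality \cite[Theorem 2.3.3]{Tan79}. It states that if $R_\pm$ are positive self-adjoint operators, $T\dom R_-\subseteq\dom R_+$, $\|T\|\le c$ and $\|R_+Ty\|\le c\|R_-y\|$ for $y\in\dom R_-$, then $\|R_+^{1/2}Ty\|\le c\|R_-^{1/2}y\|$ for such $y$.

\section{A family of enclosures for the spectrum}

For $z\ne0$ the number $\gamma_w(z)$ in \eqref{gamma} is the only positive root of
\begin{equation}\label{quad}
 \gamma\mapsto\gamma^2-2\gamma\Re(wz)-|z|^2 .
\end{equation}
The function $\gamma_w$ is positively homogeneous, hence comparable to $|z|$, and $\gamma_w(z)\gamma_w(-z)=|z|^2$. For $\la\in\rho(A)\cap\rho(D)$ put
\[
 k_w(\la):=\bigl\|\gamma_w(A-\la)^{-1/2}B\gamma_w(D-\ol\la)^{-1/2}\bigr\|,
\]
and let
\[
 \cE(S):=\sigma(A)\cup\sigma(D)\cup\bigl\{\la\in\rho(A)\cap\rho(D):k_w(\la)\ge1\text{ for all }w\in\C\bigr\}.
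\]

\begin{thm}\label{t:family}
Let $S$ be as in \eqref{S} and \eqref{rel}, and let $k(\la)$ be as in \eqref{old}.
\begin{enumerate}
\item[\rm(i)] We have $\sigma(S)\subseteq\cE(S)$. If $\la\in\rho(A)\cap\rho(D)$ and $k_w(\la)<1$, then
\[
 \|(S-\la)^{-1}\|\le\frac{\sqrt{1+|w|^2}}{(1-k_w(\la))\dist(\la,\sigma(A)\cup\sigma(D))}\,.
\]
\item[\rm(ii)] For non-real $\la$ we have $\inf_{w\in i\R}k_w(\la)\le\max\{k(\la),\sqrt{c_1}\}$. In particular, $\cE(S)\setminus\R$ is contained in the enclosure \eqref{old}.
\item[\rm(iii)] If $\la$ is non-real and $k(\la)<1$, then
\[
 \|(S-\la)^{-1}\|\le\frac1{|\Im\la|\,(1-k(\la))}\,.
\]
\end{enumerate}
\end{thm}

\begin{rem}
(a) For $w=0$ one obtains the familiar Birman--Schwinger condition $\||A-\la|^{-1/2}B|D-\la|^{-1/2}\|\ge1$. Example \ref{ex:strophoid} shows that the inclusion in (ii) can be strict.

(b) The bound in (iii) is attained for every value of $k(\la)$ in $[0,1)$. Indeed, take $\cH_\pm=\C$, $A=D=0$, $B=b\ge0$ and $\la=i\nu$ with $\nu>b$. Then $k(\la)=b/\nu$, and $S$ is normal with eigenvalues $\pm ib$.
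\end{rem}

\begin{proof}[Proof of Theorem \ref{t:family}]
(i) Define functions on $\sigma(A)$ and $\sigma(D)$ by
\begin{align*}
 p(t)&=\Re(w(t-\la)), & P(t)&=\sqrt{p(t)^2+|t-\la|^2}, & m(t)&=w+\frac{t-\ol\la}{P(t)+p(t)},\\
 q(s)&=\Re(w(s-\ol\la)), & Q(s)&=\sqrt{q(s)^2+|s-\la|^2}, & \ol{n(s)}&=w+\frac{s-\la}{Q(s)+q(s)}.
\end{align*}
Then $\gamma_w(t-\la)=P+p$ and $|t-\la|^2/(P+p)=P-p$, and similarly for $Q$ and $q$. It follows that
\[
 |m|^2=|n|^2=1+|w|^2,\qquad\Re\bigl(m(t)(t-\la)\bigr)=P(t),\qquad\Re\bigl(n(s)(s-\la)\bigr)=Q(s).
\]
For $(x,y)\in\dom S$ write $\langle\phi\rangle_x=(\phi(A)x,x)$ and $\langle\psi\rangle_y=(\psi(D)y,y)$. By the definition of $k_w=k_w(\la)$,
\[
 |(By,x)|\le k_w\langle P+p\rangle_x^{1/2}\langle Q+q\rangle_y^{1/2}.
\]
The constant $w$ cancels in $m(A)B-B\ol n(D)$. Applying the last inequality to each of the two remaining terms, we get
\begin{align*}
 \bigl|\bigl((m(A)B-B\ol n(D))y,x\bigr)\bigr|
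 &\le k_w\langle P-p\rangle_x^{1/2}\langle Q+q\rangle_y^{1/2}+k_w\langle P+p\rangle_x^{1/2}\langle Q-q\rangle_y^{1/2}\\
 &\le k_w\bigl(\langle P\rangle_x+\langle Q\rangle_y\bigr).
\end{align*}
Both $P$ and $Q$ are at least $\dist(\la,\sigma(A)\cup\sigma(D))$. The claim follows from Lemma \ref{l:mult}, applied to the unimodular functions $m/\sqrt{1+|w|^2}$ and $n/\sqrt{1+|w|^2}$.

Interchanging $\cH_+$ and $\cH_-$ replaces $(A,B,D)$ by $(D,-B^*,A)$ and $k_w$ by $k_{\ol w}$. For the rest of the proof we may therefore assume that $k:=k(\la)=\|T\|$, where $T$ is the closure of $(A-\la)^{-1}B$. Put $\nu=\Im\la$.

(ii) Let $k'>\max\{k,\sqrt{c_1}\}$. By \eqref{rel} there is a constant $c_2$ such that $\|By\|^2\le c_2\|y\|^2+k'^2\|(D-\la)y\|^2$. Choose $c>0$ with $c_2+c^2k^2\le c^2k'^2$, and set
\[
 R_+=(|A-\la|^2+c^2)^{1/2},\qquad R_-=(|D-\la|^2+c^2)^{1/2}.
\]
For $y\in\dom D$ we have
$\|R_+Ty\|^2=\|By\|^2+c^2\|Ty\|^2\le k'^2\|R_-y\|^2$,
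so the Heinz--Kato inequality gives $\|R_+^{1/2}Ty\|\le k'\|R_-^{1/2}y\|$. For $w=-ic/\nu$ we have
\[
 \gamma_w(A-\la)=R_+-c=|A-\la|^2(R_++c)^{-1},\qquad\gamma_w(D-\ol\la)=R_-+c.
\]
Hence
\[
 \|\gamma_w(A-\la)^{-1/2}By\|^2=\|R_+^{1/2}Ty\|^2+c\|Ty\|^2\le k'^2\|\gamma_w(D-\ol\la)^{1/2}y\|^2,
\]
that is, $k_w(\la)\le k'$.

(iii) Take the unimodular functions $m(t)=-i(\sgn\nu)\frac{t-\ol\la}{t-\la}$ and $n(s)=i\sgn\nu$. Then
\[
 \Re\bigl(m(t)(t-\la)\bigr)=\Re\bigl(n(s)(s-\la)\bigr)=|\nu|,\qquad m(t)-\ol{n(s)}=\frac{2|\nu|}{t-\la}.
\]
The first term in \eqref{mult} equals $2|\nu|\,|(Ty,x)|\le k|\nu|\,\|v\|^2$. So \eqref{mult} holds with $\eps=|\nu|(1-k)$.
\end{proof}

\section{Sharp enclosures in terms of one weighted norm}

From now on $\Sigma_+$ and $\Sigma_-$ are non-empty closed subsets of $\R$. In this section $f$ and $g$ are positive continuous functions on $\Sigma_+$ and $\Sigma_-$, bounded and bounded away from zero. For $b>0$ let $\cS_b$ be the class of all matrices \eqref{S} with
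\[
 \sigma(A)\subseteq\Sigma_+,\qquad\sigma(D)\subseteq\Sigma_-,\qquad\|f(A)Bg(D)\|\le b.
\]
Define $\beta(\la)\in[0,\infty]$ by
\begin{equation}\label{beta}
 \beta(\la)^2:=\sup_{w\in\C}\Bigl(\inf_{t\in\Sigma_+}f(t)^2\gamma_w(t-\la)\Bigr)\Bigl(\inf_{s\in\Sigma_-}g(s)^2\gamma_w(s-\ol\la)\Bigr).
\end{equation}
This function vanishes on $\Sigma_+\cup\Sigma_-$ and is positive elsewhere, as one sees by taking $w=0$.

\begin{thm}\label{t:one}
For $\la\in\C\setminus(\Sigma_+\cup\Sigma_-)$ the following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] $\la\in\sigma(S)$ for some $S\in\cS_b$.
\item[\rm(b)] $\la\in\cE(S)$ for some $S\in\cS_b$.
\item[\rm(c)] $\beta(\la)\le b$.
\item[\rm(d)] There are non-zero, finitely supported, positive measures $\alpha$ on $\Sigma_+$ and $\delta$ on $\Sigma_-$ with
\begin{gather*}
 \int(t-\la)\rd\alpha+\int(s-\ol\la)\rd\delta=0,\\
 \int f^2|t-\la|^2\rd\alpha\le b^2\int g^{-2}\rd\delta,\qquad
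 \int g^2|s-\la|^2\rd\delta\le b^2\int f^{-2}\rd\alpha.
\end{gather*}
\item[\rm(e)] $\la$ is an eigenvalue of some $S\in\cS_b$ with $\dim\cH\le4$.
\end{enumerate}
Moreover, there is an $S\in\cS_b$ with $\sigma(A)=\Sigma_+$, $\sigma(D)=\Sigma_-$ and
$\sigma(S)=\cE(S)=\{\la\in\C:\beta(\la)\le b\}$.
\end{thm}

\begin{proof}
The implication (e)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(b) is Theorem \ref{t:family}. For $S\in\cS_b$, the number $k_w(\la)^2$ is at most $b^2$ divided by the product of the two infima in \eqref{beta}. This gives (b)$\Rightarrow$(c).

(d)$\Rightarrow$(a). Let $A$ and $D$ be multiplication by the variable in $\cH_+=L^2(\alpha)$ and $\cH_-=L^2(\delta)$. The three relations in (d) are the hypotheses of Lemma \ref{l:parrott} for
\[
 \xi=1/f,\qquad\xi'=-(t-\la)f,\qquad\eta=1/g,\qquad\eta'=(s-\la)g.
\]
With $C$ from that lemma put $B=f(A)^{-1}Cg(D)^{-1}$. Then $S\in\cS_b$, $B1=-(t-\la)$ and $B^*1=s-\la$. So $(1,1)$ is an eigenvector of $S$ with eigenvalue $\la$. Here $\dim\cH$ is the total number of atoms of $\alpha$ and $\delta$.

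(c)$\Rightarrow$(d), (e). Put $a(t)=f(t)^2(t-\la)$ and $d(s)=g(s)^2(s-\ol\la)$. The sets
\[
 Z_+=\{0\}\cup\{1/\ol{a(t)}:t\in\Sigma_+\},\qquad Z_-=\{0\}\cup\{1/\ol{d(s)}:s\in\Sigma_-\}
\]
are compact. Hence so is, for each $r>0$, the set
\[
 K_r=\{(1,-r^2|z|^2,z):z\in Z_+\}\cup\{(-r^2|z|^2,1,z):z\in Z_-\}\subseteq\R^2\times\C.
\]
Let $r=\beta(\la)\in(0,b]$. We claim that $0\in\conv K_r$. Otherwise some linear functional $\theta_1X_1+\theta_2X_2+2\Re(wX_3)$ is positive on $K_r$ and thus, by compactness, on $K_{r'}$ for some $r'>r$. Taking $z=0$ shows that $\theta_1,\theta_2>0$, and we rescale the functional so that $\theta_1\theta_2r'^2=1$. Taking $z=1/\ol{a(t)}$ and multiplying by $|a(t)|^2$, we obtain
\[
 \theta_1|a(t)|^2-\theta_1^{-1}+2\Re(wa(t))>0.
\]
By \eqref{quad} this means that $f(t)^2\gamma_w(t-\la)=\gamma_w(a(t))>1/\theta_1$. In the same way $g(s)^2\gamma_w(s-\ol\la)>1/\theta_2$. Thus $\beta(\la)\ge r'>r$, a contradiction.

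By Carath\'eodory's theorem, $0$ is a convex combination, with positive coefficients, of at most five affinely independent points of $K_r$. The points of $K_r$ other than $(1,0,0)$ and $(0,1,0)$ are positive multiples of
\[
 \bigl(f(t)^2|t-\la|^2,\,-r^2f(t)^{-2},\,t-\la\bigr)\qquad\text{or}\qquad\bigl(-r^2g(s)^{-2},\,g(s)^2|s-\la|^2,\,s-\ol\la\bigr).
\]
The coefficients of these vectors define measures $\alpha$ and $\delta$, not both zero, which satisfy the relations in (d) with $r$ in place of $b$. By the two inequalities, if one of the measures vanishes then so does the other. So both are non-zero, and (d) holds.

If five points were used, $0$ would be an interior point of the simplex they span. It would remain so when $r$ is replaced by a slightly smaller number $r''$. The implications (d)$\Rightarrow$(a)$\Rightarrow$(c) for the class $\cS_{r''}$ would then give $\beta(\la)\le r''$, which is false. Hence there are at most four atoms, and (e) follows.

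For the last statement, choose a countable dense subset of $\{\beta\le b\}\setminus(\Sigma_+\cup\Sigma_-)$. Let $S$ be the orthogonal sum of the corresponding matrices from (e) and of one matrix with $B=0$, $\sigma(A)=\Sigma_+$ and $\sigma(D)=\Sigma_-$. Then $S\in\cS_b$, and since $\sigma(S)$ is closed we have $\{\beta\le b\}\subseteq\sigma(S)\subseteq\cE(S)\subseteq\{\beta\le b\}$.
\end{proof}

\begin{rem}
(a) The theorem says that $\beta(\la)$ is the infimum of $\|f(A)Bg(D)\|$ over all $S$ with $\sigma(A)\subseteq\Sigma_+$, $\sigma(D)\subseteq\Sigma_-$, $B$ bounded and $\la\in\sigma(S)$. If $f,g\ge0$ are merely bounded and continuous, the same infimum is the limit as $\eps\downarrow0$ of \eqref{beta} for the weights $f+\eps$ and $g+\eps$. This is because $\|(f(A)+\eps)B(g(D)+\eps)\|$ decreases to $\|f(A)Bg(D)\|$ for each bounded $B$.

(b) If $\Sigma_-=\R$ and $g=1$, every non-real $\la\in\cB_{b/f(t)}(t)$, $t\in\Sigma_+$, is attained with the scalars $A=t$, $D=2\Re\la-t$ and $B=|t-\la|$. So the discs of \cite[Theorem 4.1]{GLMPT} are optimal when nothing is known about $D$.
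\end{rem}

For the plain norm $\|B\|$ the parameter $w$ can be eliminated.

\begin{cor}\label{c:plain}
Let $f=g=1$. A non-real number $\la$ lies in the spectrum of some $S\in\cS_b$ if and only if there are $p,q\in\R$ with
\[
 p+q=2\Re\la,\qquad|\la-p|^2+\max\{V_{\Sigma_+}(p),V_{\Sigma_-}(q)\}\le b^2.
\]
A real number $\la$ does so if and only if $0\le(t-\la)(\la-s)\le b^2$ for some $t\in\Sigma_+$ and $s\in\Sigma_-$.
\end{cor}

\begin{proof}
Let $\la$ be non-real. The imaginary part of the first relation in (d) says that $\alpha$ and $\delta$ have the same mass, so we may take them to be probability measures. The real part then says that their means satisfy $p+q=2\Re\la$, which implies $|\la-p|=|\la-q|$. The two inequalities become $|\la-p|^2+\Var\alpha\le b^2$ and $|\la-q|^2+\Var\delta\le b^2$. Now apply \eqref{var}.

Let $\la$ be real. The case $\la\in\Sigma_+\cup\Sigma_-$ is trivial. Otherwise let $a_+,a_-\in(0,\infty]$ be the distances from $\la$ to the parts of $\Sigma_+$ on its right and on its left, and define $d_\pm$ in the same way for $\Sigma_-$. Put $\varrho=\gamma_w(1)$, which ranges over $(0,\infty)$. Then $\gamma_w(z)=\varrho z$ for $z>0$ and $\gamma_w(z)=|z|/\varrho$ for $z<0$. Thus
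\[
 \beta(\la)^2=\sup_{\varrho>0}\min\{\varrho^2a_+d_+,\ a_+d_-,\ a_-d_+,\ \varrho^{-2}a_-d_-\}=\min\{a_+d_-,\ a_-d_+\}.
\]
For the second equality, choose $\varrho$ so that the first and last entries agree; they then equal the geometric mean of the middle two. If one of them is infinite, let $\varrho$ tend to $0$ or $\infty$ instead.
\end{proof}

If $\Sigma_\pm$ are intervals, then $V_{\Sigma_\pm}$ vanishes on them, and we recover the spectral enclosure of \cite[Section 3]{GLMPT}. Gaps lead to new boundary curves. For example, if $\Sigma_+=\{-1,1\}$ and $\Sigma_-=\{0\}$, the possible non-real spectral points $\mu+i\nu$ are exactly those with $|\mu|\le\frac12$ and $\nu^2\le b^2-1+3\mu^2$. Combining \cite{BPT13} with \cite[Proposition 3.1]{GLMPT} gives only $\nu^2\le b^2-(1-|\mu|)^2$ in this strip.

\begin{ex}\label{ex:strophoid}
We revisit \cite[Example 4.9]{GLMPT}, where $\cH_\pm=\C^2$, $A=\diag(1,2)$, $B=\frac13A$ and $D=I$. There \eqref{old} yields the set
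\begin{equation}\label{olddiscs}
 \cB_{1/3}(1)\cup\bigl(\cB_{2/3}(1)\cap\cB_{2/3}(2)\bigr).
\end{equation}
Take $\Sigma_+=\{1,2\}$, $\Sigma_-=\{1\}$, $f(t)=1/t$ and $g=1$. Since $B=\frac13f(A)^{-1}$, we have $\cE(S)=\{\beta\le\frac13\}$. For non-real $\la=\mu+i\nu$ we may again take probability measures in (d). The mass of $\alpha$ at the point $2$ must be $\theta=2\mu-2\in[0,1]$, and the two inequalities read
\[
 \bigl(1-\tfrac34\theta\bigr)|1-\la|^2\le\tfrac19-\tfrac14\theta(1-\theta),\qquad
 \bigl(1-\tfrac34\theta\bigr)|1-\la|^2\le\tfrac19+\tfrac14\theta(1-\theta).
\]
The first implies the second, and solving it for $\nu^2$ gives
\begin{equation}\label{stroph}
 \cE(S)\setminus\R=\Bigl\{\mu+i\nu:\ 1\le\mu\le\tfrac32,\ \ 0<\nu^2\le\bigl(\mu-\tfrac43\bigr)^2\,\frac{3\mu-1}{5-3\mu}\Bigr\}.
\end{equation}
The eigenvalues $1\pm\frac i3$ and $\frac32\pm\frac{i\sqrt7}6$ of $S$ are corners of this region; see Figure \ref{fig}.
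\end{ex}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.5]
 \filldraw[fill=black!15]
  plot[domain=1:1.5,samples=50] (\x,{(\x-4/3)*sqrt((3*\x-1)/(5-3*\x))}) --
  plot[domain=1.5:1,samples=50] (\x,{(4/3-\x)*sqrt((3*\x-1)/(5-3*\x))}) -- cycle;
 \draw[dashed] (1,0) circle (0.3333);
 \draw[dashed] (1.5,0.441) arc (138.59:221.41:0.6667) arc (-41.41:41.41:0.6667);
 \draw[->] (0.55,0) -- (1.8,0);
 \foreach \a/\b in {1/0.3333,1/-0.3333,1.5/0.441,1.5/-0.441} \fill (\a,\b) circle (0.012);
 \node[below left] at (1,0) {$1$};
 \node[below right] at (1.5,0) {$\frac32$};
\end{tikzpicture}
\caption{The region \eqref{stroph} (shaded), the boundary of \eqref{olddiscs} (dashed) and the eigenvalues.}\label{fig}
\end{figure}

\section{Sharp enclosures and resolvent bounds in terms of several weighted norms}\label{s:many}

In view of Theorem \ref{t:one} one might expect $\cE(S)$ to be the best enclosure even if all weighted norms of $B$ are known. This is not so.

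\begin{ex}\label{ex:fail}
Let $A=D=\diag(1,-1)$, $B=2I$ and $\la=i\nu$ with $\nu^2\le3$. The two numbers $\gamma_w(\pm1-\la)\gamma_w(\pm1-\ol\la)$ have product $(1+\nu^2)^2$, so one of them is at most $4$. Hence $k_w(\la)\ge1$ for all $w$, and $\la\in\cE(S)$. Now suppose that $S'$ has diagonal entries with spectra in $\{1,-1\}$ and that $\|f(A')B'g(D')\|\le\|f(A)Bg(D)\|$ for all $f$ and $g$. Choosing indicator functions shows that $B'$ maps $\ker(D'\mp1)$ into $\ker(A'\mp1)$. Thus $S'$ is an orthogonal sum of skew-adjoint operators shifted by $\pm1$, and $\sigma(S')$ lies on the lines $\Re z=\pm1$.
\end{ex}

We therefore have to admit more multipliers. Denote by $C_b$ and $C_c$ the bounded and the compactly supported continuous functions. Fix $c_0>0$ and $0\le c_1<1$, and put $h(t)=(c_0+c_1t^2)^{-1/2}$. Let $\cF$ be any set of pairs of real-valued functions $(f,g)\in C_b(\Sigma_+)\times C_b(\Sigma_-)$ that contains $(h,1)$ and $(1,h)$. Let $\cS(\cF)$ be the class of all matrices \eqref{S} with
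\[
 \sigma(A)\subseteq\Sigma_+,\qquad\sigma(D)\subseteq\Sigma_-,\qquad\|f(A)Bg(D)\|\le1\quad\text{for all }(f,g)\in\cF.
\]
The two distinguished pairs express exactly the standing assumption \eqref{rel}.

We call $\eps>0$ \emph{admissible} for $\la\in\C$ if there are finitely many pairs $(f_j,g_j)\in\cF$, not necessarily distinct, and functions $m,\xi_j\in C_b(\Sigma_+)$ and $n,\eta_j\in C_b(\Sigma_-)$ such that, for all $t\in\Sigma_+$ and $s\in\Sigma_-$,
\begin{equation}\label{cert}
\begin{aligned}
 m(t)-\ol{n(s)}&=2\sum\nolimits_jf_j(t)\xi_j(t)\,g_j(s)\eta_j(s),\\
 \Re\bigl(m(t)(t-\la)\bigr)&\ge\frac\eps2\bigl(1+|m(t)|^2\bigr)+\sum\nolimits_j|\xi_j(t)|^2,\\
 \Re\bigl(n(s)(s-\la)\bigr)&\ge\frac\eps2\bigl(1+|n(s)|^2\bigr)+\sum\nolimits_j|\eta_j(s)|^2.
\end{aligned}
\end{equation}
Let $\eps_\cF(\la)$ be the supremum of the admissible numbers, and $\eps_\cF(\la)=0$ if there are none. We set $\|(S-\la)^{-1}\|^{-1}=0$ for $\la\in\sigma(S)$.

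\begin{thm}\label{t:many}
For all $S\in\cS(\cF)$ and $\la\in\C$,
\begin{equation}\label{best}
 \|(S-\la)^{-1}\|^{-1}\ge\eps_\cF(\la).
\end{equation}
There is a single $S\in\cS(\cF)$, with $\sigma(A)=\Sigma_+$ and $\sigma(D)=\Sigma_-$, for which equality holds for all $\la\in\C$. In particular,
\[
 \bigcup_{S\in\cS(\cF)}\sigma(S)=\{\la\in\C:\eps_\cF(\la)=0\}.
\]
Every point of this set is an eigenvalue of some $S\in\cS(\cF)$.
\end{thm}

\begin{rem}
(a) Pairs of the form $(f,1)$ and $(1,g)$ give the simultaneous bounds on $\|f(A)B\|$ and $\|g(D)B^*\|$ used in \cite[Theorem 4.1]{GLMPT}, as well as the relative bounds used in \cite[Theorem 4.2]{P23}.

(b) For a given $S$, take $\Sigma_+=\sigma(A)$, $\Sigma_-=\sigma(D)$ and let $\cF$ consist of all pairs with $\|f(A)Bg(D)\|\le1$. Then $\{\eps_\cF=0\}$ is the best enclosure obtainable from all these weighted norms together.

(c) If $\Sigma_\pm$ and $\cF$ are finite, the $\xi_j$ and $\eta_j$ enter \eqref{cert} only through one positive semidefinite matrix for each pair in $\cF$. Admissibility is then a finite-dimensional convex feasibility problem.
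\end{rem}

\begin{proof}[Proof of Theorem \ref{t:many}]
We write $\xi\otimes\eta$ for the function $(t,s)\mapsto\xi(t)\eta(s)$.

\emph{Step 1: the inequality \eqref{best}.} Let $S\in\cS(\cF)$ and $(x,y)\in\dom S$, and assume \eqref{cert}. The bilinear map $(\xi,\eta)\mapsto(\xi(A)B\eta(D)y,x)$ extends to a linear functional on the span of the functions $\xi\otimes\eta$, since this span is the algebraic tensor product. The first line of \eqref{cert} therefore gives
\[
 \bigl|\bigl((m(A)B-B\ol n(D))y,x\bigr)\bigr|\le2\sum_j\|\xi_j(A)x\|\,\|\eta_j(D)y\|\le\sum_j\bigl(\|\xi_j(A)x\|^2+\|\eta_j(D)y\|^2\bigr).
\]
With the other two lines this yields \eqref{mult}, and \eqref{best} follows from Lemma \ref{l:mult}. As $\cS(\cF)$ is non-empty, $\eps_\cF$ is finite.

In Steps 2--4 we fix $\la$, put $\eps=\eps_\cF(\la)$, and construct $S\in\cS(\cF)$ and a unit vector $v$ with $\|(S-\la)v\|\le\eps$.

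\emph{Step 2: a separating functional.} Let $\cT$ be the span of the functions $f\xi\otimes g\eta$ with $(f,g)\in\cF$, $\xi\in C_b(\Sigma_+)$ and $\eta\in C_b(\Sigma_-)$. In the real vector space $X=C_b(\Sigma_+;\R)\times C_b(\Sigma_-;\R)\times\cT$ consider the convex cone $\cC$ of all triples
\[
 \Bigl(\phi,\ \psi,\ 2\sum\nolimits_jf_j\xi_j\otimes g_j\eta_j\Bigr)\qquad\text{with}\quad\phi\ge\sum\nolimits_j|\xi_j|^2,\quad\psi\ge\sum\nolimits_j|\eta_j|^2.
\]
The element $e=(1,1,0)$ is an algebraic interior point of $\cC$.

Let $\cM_\pm$ be the space of all $m\in C_b(\Sigma_\pm)$ for which $tm(t)$ is bounded. For $m\in\cM_+$ and $n\in\cM_-$ the functions $m/h$ and $n/h$ are bounded, so $m\otimes1$ and $1\otimes\ol n$ belong to $\cT$. Put
\[
 \Phi(m,n)=\Bigl(\Re(m(t-\la))-\tfrac\eps2(1+|m|^2),\ \ \Re(n(s-\la))-\tfrac\eps2(1+|n|^2),\ \ m\otimes1-1\otimes\ol n\Bigr)
\]
and $\cU=\cC-\Phi(\cM_+\times\cM_-)$. The first two components of $\Phi$ are concave and the third is real-linear. Hence $\cU$ is convex, and it has algebraic interior points because $\cC$ does.

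If $-re\in\cU$ for some $r>0$, then \eqref{cert} holds with a margin $r$ in both inequalities. Since $m$ and $n$ are bounded, a number larger than $\eps$ would be admissible, which is impossible. So $0$ is not an algebraic interior point of $\cU$. By the Hahn--Banach theorem there is a non-zero real-linear functional $\Lambda$ on $X$ with $\Lambda\ge0$ on $\cU$. It follows that $\Lambda\ge0$ on $\cC$ and that $\Lambda(\Phi(m,n))\le0$. Moreover $\Lambda(e)>0$, and we normalize so that $\Lambda(e)=1$.

Write $\Lambda(\phi,\psi,\tau)=\alpha(\phi)+\delta(\psi)+\Re\pi(\tau)$. Here $\alpha$ and $\delta$ are positive linear functionals on $C_b(\Sigma_\pm)$ with $\alpha(1)+\delta(1)=1$, and $\pi$ is complex-linear on $\cT$. Put $\|\xi\|_\alpha=\alpha(|\xi|^2)^{1/2}$ and $\|\eta\|_\delta=\delta(|\eta|^2)^{1/2}$. From $\Lambda\ge0$ on $\cC$ we obtain, after multiplying $\xi$ and $\eta$ by suitable scalars,
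\begin{equation}\label{pi}
 |\pi(f\xi\otimes g\eta)|\le\|\xi\|_\alpha\|\eta\|_\delta\qquad\text{for }(f,g)\in\cF.
\end{equation}
Consider the complex-linear functional
\[
 \ell(m,n)=\alpha\bigl(m(t-\la)\bigr)+\pi(m\otimes1)+\delta\bigl(n(s-\ol\la)\bigr)-\pi(1\otimes n)
\]
on $\cM_+\times\cM_-$. The inequality $\Lambda(\Phi(m,\ol n))\le0$ reads $\Re\ell(m,n)\le\frac\eps2(1+\|m\|_\alpha^2+\|n\|_\delta^2)$. Multiplying $(m,n)$ by a scalar and optimizing, we get
\begin{equation}\label{ell}
 |\ell(m,n)|\le\eps\bigl(\|m\|_\alpha^2+\|n\|_\delta^2\bigr)^{1/2}.
\end{equation}

\emph{Step 3: there is no mass at infinity.} Let $\chi_R(t)=\min\{1,\max\{0,|t|-R\}\}$, and let $\alpha_\infty$ and $\delta_\infty$ be the decreasing limits of $\alpha(\chi_R)$ and $\delta(\chi_R)$ as $R\to\infty$. For $R>|\la|$ take $m=\chi_R/(t-\la)\in\cM_+$ and $n=0$ in \eqref{ell}. For $r>0$ split $m\otimes1=m\otimes\chi_r+m\otimes(1-\chi_r)$, and apply \eqref{pi} to the two terms with the pairs $(h,1)$ and $(1,h)$, respectively. This gives
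\[
 \alpha(\chi_R)\le\sup_{|t|\ge R}\frac{\sqrt{c_0+c_1t^2}}{|t-\la|}\,\bigl(\alpha(\chi_R)\delta(\chi_r)\bigr)^{1/2}+\frac{\|(1-\chi_r)/h\|_\delta+\eps}{R-|\la|}\,.
\]
Letting first $R\to\infty$ and then $r\to\infty$, we find $\alpha_\infty\le(c_1\alpha_\infty\delta_\infty)^{1/2}$. The same argument with $m=0$ and $n=\chi_R/(s-\ol\la)$ gives $\delta_\infty\le(c_1\alpha_\infty\delta_\infty)^{1/2}$. Since $c_1<1$, we conclude that $\alpha_\infty=\delta_\infty=0$. By the Riesz representation theorem, $\alpha$ and $\delta$ are therefore given by finite Borel measures on $\Sigma_+$ and $\Sigma_-$.

\emph{Step 4: the extremal operator at $\la$.} Let $A$ and $D$ be multiplication by the variable in $\cH_+=L^2(\alpha)$ and $\cH_-=L^2(\delta)$; one of these spaces may be trivial. The spaces $C_c(\Sigma_\pm)$ are cores for $A$ and $D$. For compactly supported $\xi$ and $\eta$, \eqref{pi} gives
\[
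 |\pi(\xi\otimes\eta)|\le\min\bigl\{\|\xi\|_\alpha\|\eta/h\|_\delta,\ \|\xi/h\|_\alpha\|\eta\|_\delta\bigr\}.
\]
Hence $(B\eta,\ol\xi)=\pi(\xi\otimes\eta)$ defines an operator $B$ which extends to $\dom D$ and satisfies $\dom A\subseteq\dom B^*$ and \eqref{rel}. By \eqref{pi} the resulting matrix $S$ belongs to $\cS(\cF)$.

For $\xi\in C_c(\Sigma_+)$ we have $|\pi(\xi\otimes\chi_r)|\le\|\xi/h\|_\alpha\|\chi_r\|_\delta\to0$ as $r\to\infty$. Therefore
\[
 \pi(\xi\otimes1)=\lim_{r\to\infty}\pi\bigl(\xi\otimes(1-\chi_r)\bigr)=(1,B^*\ol\xi).
\]
Similarly $\pi(1\otimes\eta)=(B\eta,1)$ for $\eta\in C_c(\Sigma_-)$. Now let $v=(1,1)\in\cH$, which is a unit vector, and let $u=(u_+,u_-)\in C_c(\Sigma_+)\oplus C_c(\Sigma_-)$. Since $S^*=JSJ$, these identities and \eqref{ell} show that
\[
 \Re\bigl(v,(S^*-\ol\la)u\bigr)=\Re\ell(\ol{u_+},u_-)\le\eps\|u\|.
\]
The vectors $u$ form a core for $S^*$. Hence $v\in\dom S^{**}=\dom S$ and $\|(S-\la)v\|\le\eps$. So equality holds in \eqref{best} at $\la$, and $\la$ is an eigenvalue of $S$ if $\eps=0$.

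\emph{Step 5: one operator for all $\la$.} For every $S$ the left-hand side of \eqref{best} is a $1$-Lipschitz function of $\la$. By Steps 1 and 4, $\eps_\cF$ is the infimum of these functions, so it is $1$-Lipschitz too. Form the orthogonal sum of the operators from Step 4, with $\la$ running through a countable dense subset of $\C$, and of one matrix with $B=0$, $\sigma(A)=\Sigma_+$ and $\sigma(D)=\Sigma_-$. This sum belongs to $\cS(\cF)$ and gives equality in \eqref{best} on a dense set, hence everywhere.
\end{proof}

\section{Application to $J$-frame operators}\label{s:frames}

By \cite[Theorem 3.1]{GLLMMT}, the $J$-frame operators in a Krein space are precisely the operators which, with respect to some fundamental decomposition, have the form
\begin{equation}\label{frame}
 S=\begin{bmatrix}A&-AK\\K^*A&Z-K^*AK\end{bmatrix}
\end{equation}
with bounded uniformly positive operators $A$, $Z$ and $\|K\|<1$. The endpoints of $\sigma(Z)$ and $\sigma(A^{-1})$ are $J$-frame bounds of the frame and of its canonical dual, respectively; see \cite[Section 4]{GLLMMT}. The argument behind Corollary \ref{c:plain} gives the exact enclosure in terms of these two spectra and $\|K\|$.

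\begin{thm}\label{t:frame}
Let $\Sigma,\Sigma'\subseteq(0,\infty)$ be non-empty compact sets and let $0\le\kappa<1$. A non-real number $\la$ lies in the spectrum of some operator \eqref{frame} with $\sigma(A^{-1})\subseteq\Sigma$, $\sigma(Z)\subseteq\Sigma'$ and $\|K\|\le\kappa$ if and only if, for some $p>0$,
\begin{equation}\label{framecond}
 |1-p\la|^2+\max\bigl\{|\la|^2\,V_\Sigma(p),\ |\la|^{-2}\,V_{\Sigma'}(p|\la|^2)\bigr\}\le\kappa^2.
\end{equation}
\end{thm}

\begin{proof}
Let $\la\in\sigma(S)\setminus\R$. Since $S^*=JSJ$ and \eqref{framecond} is invariant under conjugation of $\la$, we may assume that $(S-\la)v_j\to0$ for a sequence $v_j=(x_j,y_j)$ with $\|v_j\|^2=2$. Taking the imaginary part of $(J(S-\la)v_j,v_j)$ shows that $\|x_j\|^2-\|y_j\|^2\to0$, so we may assume that $\|x_j\|=\|y_j\|=1$. The two rows of \eqref{frame} give
\begin{equation}\label{rows}
 Ky_j=(I-\la A^{-1})x_j+o(1),\qquad K^*x_j=(I-\la^{-1}Z)y_j+o(1).
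\end{equation}
Along a subsequence, the spectral measures of $x_j$ for $A^{-1}$ and of $y_j$ for $Z$ converge weakly to probability measures $\alpha$ on $\Sigma$ and $\delta$ on $\Sigma'$. Let $p$ and $q$ be their means. From $(Ky_j,x_j)=(y_j,K^*x_j)$ we get $1-p\la=1-q/\ol\la$, that is, $q=p|\la|^2$. Taking norms in \eqref{rows} yields
\[
 |1-p\la|^2+|\la|^2\Var\alpha\le\kappa^2,\qquad|1-p\la|^2+|\la|^{-2}\Var\delta\le\kappa^2,
\]
and \eqref{framecond} follows from \eqref{var}.

Conversely, assume \eqref{framecond}. Let $\alpha$ and $\delta$ be the extremal measures in \eqref{var} with means $p$ and $p|\la|^2$, and let $A^{-1}$ and $Z$ be multiplication by the variable in $L^2(\alpha)$ and $L^2(\delta)$. Lemma \ref{l:parrott} provides $K$ with $\|K\|\le\kappa$, $K1=1-\la t$ and $K^*1=1-s/\la$. Then $(1,1)$ is an eigenvector of \eqref{frame} with eigenvalue $\la$.
\end{proof}

Suppose that only the bounds $\sigma(A)\subseteq[a_-,a_+]$ and $\sigma(Z)\subseteq[z_-,z_+]$ are known. Then \eqref{framecond} says that the three intervals
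\[
 [a_+^{-1},a_-^{-1}],\qquad|\la|^{-2}[z_-,z_+],\qquad\{p\in\R:|1-p\la|\le\kappa\}
\]
have a common point, or equivalently that they meet pairwise. Hence the optimal enclosure is the non-real part of
\[
 \bigcup_{a\in[a_-,a_+]}\cB_{\kappa a}(a)\ \cap\ \bigcup_{z\in[z_-,z_+]}\cB_{\frac{\kappa z}{1-\kappa^2}}\Bigl(\frac z{1-\kappa^2}\Bigr)\ \cap\ \bigl\{\la:a_-z_-\le|\la|^2\le a_+z_+\bigr\}.
\]
The first two sets form the first enclosure in \cite[Theorem 5.2]{GLMPT}. That enclosure therefore becomes exact when it is intersected with the annulus.

\end{document}
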